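\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\DD{{\mathbb D}}
\def\cT{{\mathcal T}}
\def\cP{{\mathcal P}}
\def\cI{{\mathcal I}}
\def\Dc{{\mathcal D}_{\rm const}}
\def\e{\varepsilon}
\def\de{\delta}
\def\la{\lambda}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\ker{{\rm Ker}\,}
\def\Int{{\rm Int}\,}
\def\dist{{\rm dist}\,}
\def\tr{{\rm tr}\,}

\begin{document}
\title[Beyond convexity]{Beyond convexity: curvature, numerical ranges and diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a set of zero length, which extreme points of a plane convex body can be attained by the numerical range of an operator on a separable Hilbert space. The curvature must be positive there, and the deviations of the boundary from circles must be summable over dyadic scales. For tuples of any length, we prove that Dini continuity of the curvature is the exact threshold for positively curved bodies to be joint numerical ranges. We also show that the sets of constant diagonals of operators are precisely the bounded $G_\delta$ intersections of open half-planes. This gives a converse to a convexity theorem of M\"uller and Tomilov.
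\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a bounded operator on a complex Hilbert space $H$. The Toeplitz--Hausdorff theorem says that $W(T)=\{\langle Tx,x\rangle:\|x\|=1\}$ is convex, and one would like to know what else can be said about its shape. If $H$ may be non-separable, there is nothing to add: every non-empty bounded convex set occurs \cite{Po}. From now on all Hilbert spaces are separable, and then a cardinality argument shows that there are further restrictions. Interior points, corners and boundary segments can be produced by a diagonal operator. So the question is which of the remaining boundary points can be attained simultaneously.

In 1975, M. Radjabalipour and H. Radjavi \cite{RR} showed that a bounded convex set $G$ is a numerical range if $G\setminus\Int G$ is a countable union of points and conic arcs. J. Agler \cite{Ag} proved that $W(T)$ is always a Borel set. The general problem is recorded as open in \cite{SV}; see also the introduction of \cite{MT26}. The shapes are known for matrices \cite{HS}. Away from the essential numerical range the boundary is piecewise analytic \cite{Na,Li}, and points of infinite curvature lie in the spectrum \cite{SV,Ha}.

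In this paper we answer the question, up to a null set, in terms of curvature. Let $K\subset\CC$ be a convex body with support function $h$ on the unit circle $\TT$, and put
\begin{equation}\label{beta}
\beta(s,\de)=\de^{-2}\inf_{R\in\RR,\ c\in\CC}\ \sup_{|r-s|\le\de}|h(r)-R-\Re\bar rc|.
\end{equation}
This number measures how far the boundary is from a circle, at scale $\de$, near the point with normal $s$. Our main result, Theorem \ref{main}, is the following. \emph{A Borel set of extreme points of $K$ is contained, apart from a set of zero length, in some numerical range $W(T)\subset K$ if and only if, at almost all of its points, the curvature is positive and finite and}
$$
\int_0^1\beta(s,\de)\,\frac{d\de}{\de}<\infty .
$$
The theorem also contains a sufficient condition for a set to be exactly a numerical range. The null set in the criterion cannot be dropped, see Section \ref{final}.

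Next we consider joint numerical ranges of selfadjoint $n$-tuples, $n\ge2$. We prove that all positively curved bodies of class $C^{2,\omega}$ in $\RR^n$ are joint numerical ranges if and only if $\int_0^1\omega(\de)\de^{-1}d\de<\infty$. In that case the attained parts of the boundary are exactly its $F_\sigma$ subsets (Theorem \ref{tuples}).

Finally, we turn to the set $\Dc(T)$ of those $\la$ for which $\langle Te_j,e_j\rangle=\la$ for all vectors of some orthonormal basis. V. M\"uller and Yu. Tomilov \cite{MT} proved that it is convex. We describe all sets of this form (Theorem \ref{diag}). Here smoothness plays no role.

Our methods borrow from several places. Positivity of kernels made of second divided differences goes back to Kraus \cite{Kr}. The integral \eqref{I} below is a second-order analogue of a condition of Arazy, Barton and Friedman \cite{ABF} for operator differentiability; for related necessary conditions see Peller \cite{Pe}. Lemma \ref{division} iterates a factorization of the kind found by Nazarov and Peller \cite{NP}. The numbers \eqref{beta} are modelled on those of Jones, see \cite{BJ}, and the use of sawtooth regions is classical \cite{St}.

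\section{Operators with prescribed boundary values}

Let $K\subset\RR^n$ be a convex body, i.e., a compact convex set with non-empty interior. For a unit vector $r$ put
$$
h(r)=\max_{z\in K}r\cdot z,\qquad \ell_r(z)=h(r)-r\cdot z,\qquad F_r=\{z\in K:\ell_r(z)=0\}.
$$
A tuple means an $n$-tuple $\cT$ of bounded selfadjoint operators, and $W(\cT)\subset\RR^n$ is its joint numerical range. A single operator $T$ is identified with $(\Re T,\Im T)$.

The inclusion $W(\cT)\subset K$ means that $L(r):=h(r)-r\cdot\cT\ge0$ for all $r$. In this case a unit vector gives a point of $F_r$ if and only if it lies in $\ker L(r)$. The projection onto this kernel is the strong limit of $(I+jL(r))^{-1}$. Applying it to an orthonormal basis, we see that the set of $r$ with $\ker L(r)\neq\{0\}$ is Borel, and that unit vectors $x_r\in\ker L(r)$ can be chosen there as a Borel function of $r$.

A bounded convex set $G\subset\RR^n$ contains all countable convex combinations of its points. Hence a countable direct sum of tuples with ranges in $G$ has its range in $G$. The range of a diagonal tuple is the convex hull of its entries.

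We call a kernel \emph{positive} if it has the form $\langle v_s,v_t\rangle$ with vectors in a separable real or complex Hilbert space. We write $k\succeq k'$ if all finite matrices of $k-k'$ are positive semidefinite. Products of kernels are pointwise, and multiplication by a positive kernel preserves $\succeq$. The letters $c,C$ denote positive constants which may change from line to line.

All our constructions rest on two lemmas.

\begin{lemma}\label{local}
Let $v_s$, $s\in S$, be vectors in a real Hilbert space, and let $(B_r)$ be a uniformly bounded family of symmetric bilinear forms with $\inf_rB_r(v_s,v_s)>0$ for each $s$. Then $S$ is a countable union of sets on each of which $v_s$ is bounded and
$$
B_r(v_s,v_t)\succeq c\,(1-k_1(s,t))\qquad\text{for all }r,
$$
for some $c>0$ and some positive kernel $k_1$ with $k_1(s,s)\le1/8$.
\end{lemma}

\begin{proof}
Fix $s_0$, and put $2c=\inf_rB_r(v_{s_0},v_{s_0})$ and $e_s=v_s-v_{s_0}$. There is $C_0>0$ such that $B_r(\la v_{s_0}+e,\la v_{s_0}+e)\ge c(\la^2-C_0\|e\|^2)$ for all $r$, all $\la\in\RR$ and all vectors $e$. So the assertion holds with $k_1=C_0\langle e_s,e_t\rangle$ on the set where $C_0\|e_s\|^2<1/8$. By separability, countably many such sets cover $S$.
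\end{proof}

\begin{lemma}\label{real}
Let $E$ be a set of unit vectors, and let $p:E\times E\to\RR^n$ be symmetric with $p(s,s)\in F_s$. Let $a$, and $\theta_r$ for each unit vector $r$, be smooth functions near $\overline E$ with values in spaces $\CC^m$. Assume that $a$ has no zeros and that $\theta_r$ has no zeros on $\overline E\setminus\{r\}$. Put $g(s,t)=\langle a(s),a(t)\rangle$. Suppose that for a positive kernel $k_1$ with $k_1(s,s)\le1/4$,
\begin{equation}\label{dom}
g(s,t)\,\ell_r(p(s,t))\succeq(1-k_1(s,t))\langle\theta_r(s),\theta_r(t)\rangle\qquad\text{for all }r.
\end{equation}
Then there is a tuple $\cT$ such that
$$
\{p(s,s):s\in E\}\subset W(\cT)\subset\Int K\cup\bigcup_{r\in\overline E}F_r .
$$
\end{lemma}

\begin{proof}
Let $k_0(s,t)=\int_{\RR^n}e^{i\xi\cdot(s-t)}(1+|\xi|)^{-n-1}d\xi$. This is the reproducing kernel of a Sobolev space, on which every $\varphi\in C_c^\infty$ is a multiplier. If $r\notin\overline E$, then on $E$ each component of $a$ is a combination of the components of $\theta_r$ with such coefficients. Hence $k_0\langle\theta_r(s),\theta_r(t)\rangle\succeq c_rk_0g$ with $c_r>0$.

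Put $k_2=\sum_{j\ge0}(2k_1)^j$ and $k=k_0k_2$. Since $k_2(1-k_1)=(1+k_2)/2\succeq k_2/2$, we get from \eqref{dom} that $kg\,\ell_r(p)\succeq0$ for all $r$, and $kg\,\ell_r(p)\succeq\frac12c_rkg$ for $r\notin\overline E$.

Let $H$ be spanned by vectors $x_s\ne0$ with Gram kernel $kg$. On formal finite combinations $\xi$ of the $x_s$, consider the $n$-tuple $\tau$ of Hermitian forms given by $\tau(x_s,x_t)=p(s,t)\langle x_s,x_t\rangle$. We have shown that $r\cdot\tau(\xi,\xi)\le h(r)\|\xi\|^2$ for all $r$. So $\tau$ is bounded, and defines a tuple $\cT$ on $H$ with $W(\cT)\subset K$. The vector $x_s/\|x_s\|$ gives the point $p(s,s)$, and $L(r)\ge c_r/2$ for $r\notin\overline E$.
\end{proof}

\section{Curvature and the boundary of the numerical range}

In this section $K\subset\CC$. We write $m$ and $dA$ for the normalized measures on $\TT$ and on the unit disc $\DD$, and $m_a$ for the harmonic measure at $a\in\DD$. For the facts on convex bodies used below see \cite{Sch}.

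A direction $s\in\TT$ is \emph{regular} if $F_s$ is a single point $z(s)$ lying on no other support line. All but countably many extreme points of $K$ are of this form. The distribution $\rho=h+h''$ is a positive measure, and $\rho(Z)$ is the length of $\bigcup_{s\in Z}F_s$. The radius of curvature is $\varrho(s)=\lim\rho(J)/|J|$, where the arcs $J\ni s$ shrink to $s$. If $s$ is regular and $J$ is the shorter open arc between $r$ and $s$, then
\begin{equation}\label{ell}
\ell_r(z(s))=\int_J|\Im\bar r\zeta|\,d\rho(\zeta).
\end{equation}

Let $u$ be the Poisson integral of $\rho$, so that $\hat\rho(j)=(1-j^2)\hat h(j)$ are its Fourier coefficients. Put
\begin{equation}\label{I}
\cI(s)=\int_\DD|\nabla u(w)|\,\frac{1-|w|^2}{|s-w|^2}\,dA(w).
\end{equation}
Since $|\nabla u|$ is subharmonic, averaging over the discs with centre $\tau s$ and radius $(1-\tau)/2$ gives
\begin{equation}\label{radial}
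\int_0^1|\nabla u(\tau s)|\,d\tau\le C\,\cI(s).
\end{equation}

For $t\ne\pm s$ let $p(s,t)$ be the intersection of the support lines with normals $s$ and $t$. For regular $s$ put $p(s,s)=z(s)=\lim_{t\to s}p(s,t)$. Let $\cP$ be the space of functions $\zeta\mapsto R+\Re\bar\zeta c$ with $R\in\RR$, $c\in\CC$. For distinct $r,s,t$, let $R(r,s,t)$ be the constant term of the element of $\cP$ which agrees with $h$ at these points. It is the radius of a circle touching the three support lines. For $t\neq -s$ we have $p(s,t)=c+2Rst/(s+t)$, whence
\begin{equation}\label{R}
(1+s\bar t)\,\ell_r(p(s,t))=(r-s)\overline{(r-t)}\,R(r,s,t).
\end{equation}
For regular $s\ne r$ we use \eqref{R} to define $R(r,s,s)=\lim_{t\to s}R(r,s,t)>0$.

Suppose that $W(T)\subset K$, that $s\neq -t$ are regular, and that $x_s\in\ker L(s)$ and $x_t\in\ker L(t)$. Then
\begin{equation}\label{gram}
\langle L(r)x_s,x_t\rangle=\ell_r(p(s,t))\langle x_s,x_t\rangle .
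\end{equation}
Indeed, for $s\ne t$ the function $\ell_r-\ell_r(p(s,t))$ is a linear combination of $\ell_s$ and $\ell_t$. For $s=t$ the identity holds because $F_s=\{z(s)\}$.

We need an integral formula for $R$ and an estimate on sawtooth regions. Throughout, $y=1-|w|^2$ and $\alpha=1-|a|^2$. Put
$$
V(w)=\sum_{j\ge2}j\hat\rho(j)w^{j-2},\qquad \Psi(w)=\sum_{j\ge2}j^2\hat\rho(j)w^{j-2}.
$$
Then $|\nabla u|=2|wV|$. As $u$ is positive, $|V|\le Cu/y$, so $\int|V|y^{1/2}dA<\infty$. With $q_w(\zeta)=\zeta/(1-\bar w\zeta)$, define
\begin{gather*}
\kappa_w(r,s,t)=q_w(r)q_w(s)+q_w(s)q_w(t)+q_w(t)q_w(r)+2\bar w\,q_w(r)q_w(s)q_w(t),\\
\Phi(r,s,t)=\int_\DD V(w)\,y^2\kappa_w(r,s,t)\,dA(w).
\end{gather*}

\begin{lemma}\label{formula}
There is $P_0\in\cP$, with constant term $u(0)$, such that
\begin{equation}\label{hrep}
h(\zeta)=P_0(\zeta)-\Re\int_\DD V(w)\,y^2\,\zeta q_w(\zeta)\,dA(w).
\end{equation}
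For distinct $r,s,t\in\TT$ we have $R=u(0)+\Re\Phi$. For $a\in\DD$ we have $\partial_s\partial_t\Phi(a,a,a)=\Psi(a)/6$ and, with an absolute constant $C$,
\begin{equation}\label{osc}
\|R-u(a)\|_{L^2(m_a^3)}\le C\int_\DD|V(w)|\,\frac{(\alpha y)^{1/2}}{|1-\bar wa|^2}\,dA(w).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{hrep} follows by expanding in powers of $\zeta$, since
\begin{equation}\label{moment}
\int_\DD|w|^{2j-4}y^2\,dA=\frac2{j(j^2-1)} .
\end{equation}
Suppose that $\kappa+c_1\zeta+c_2\bar\zeta$ agrees with $-\zeta q_w(\zeta)$ at $r,s,t$. Then
$$
\zeta^3+(1-\bar w\zeta)(c_1\zeta^2+\kappa\zeta+c_2)=b(\zeta-r)(\zeta-s)(\zeta-t)
$$
identically, for some $b$. Evaluation at $1/\bar w$ gives $b^{-1}=(1-\bar wr)(1-\bar ws)(1-\bar wt)$. The two lowest coefficients give $\kappa=b(rs+st+tr-\bar wrst)=\kappa_w(r,s,t)$. Thus $R=u(0)+\Re\Phi$. Next,
\begin{align*}
\kappa_w(a,a,a)&=\sum_{j\ge2}(j^2-1)\bar w^{j-2}a^j,\\
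\partial_s\partial_t\kappa_w(a,a,a)&=\frac{1+\bar wa}{(1-\bar wa)^5}=\sum_{j\ge2}\frac{j^2(j^2-1)}{12}(\bar wa)^{j-2}.
\end{align*}
By \eqref{moment}, these give $u(0)+\Re\Phi(a,a,a)=u(a)$ and the formula for $\Psi$.

Finally, let $D=|1-\bar wa|$, so that $\alpha,y\le2D$. In $L^2(m_a)$ we have
$$
\|q_w-q_w(a)\|^2=\frac{\alpha}{yD^2},\qquad \|q_w\|^2\le\frac{\alpha+y}{yD^2}\le\frac4{yD}.
$$
Changing one variable at a time, we obtain $\|\kappa_w-\kappa_w(a,a,a)\|_{L^2(m_a^3)}\le C\alpha^{1/2}y^{-3/2}D^{-2}$. Minkowski's inequality now gives \eqref{osc}.
\end{proof}

For a compact set $E'\subset\TT$ and $0\le\de\le1/4$, put
\begin{gather*}
d_\de(\zeta)=\min\bigl\{1/4,\max\{\de,\dist(\zeta,E')\}\bigr\},\\
\Omega_\de=\{\tau\zeta\in\DD:\ \zeta\in\TT,\ 0\le\tau\le1-d_\de(\zeta)\}.
\end{gather*}
We extend $d_\de$ by $d_\de(\tau\zeta)=d_\de(\zeta)$.

\begin{lemma}\label{saw}
If $u\le M$ on $\Omega_0$, then, with an absolute constant $C$,
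\begin{equation}\label{sawest}
\int_\DD|V|\Bigl(\frac y{y+d_\de}\Bigr)^{1/2}dA\le\int_{\Omega_\de}|V|\,dA+CM .
\end{equation}
If, in addition, $\int_{\Omega_0}|V|\,dA<\infty$, then $\cI<\infty$ $m$-almost everywhere on $E'$.
\end{lemma}

\begin{proof}
Split $\{d_\de>0\}\subset\TT$ into arcs $J$ on which $d_\de$ is comparable to $|J|$. Let $d_J=\sup_Jd_\de$ and $\zeta_J\in J$. For $1-\tau\le d_J$, Poisson's formula in the disc of radius $\tau$, at the point $(1-2d_J)\zeta_J\in\Omega_0$, gives $\int_Ju(\tau\zeta)\,dm\le CMd_J$. Since $|V|\le Cu/y$, the contribution of $\DD\setminus\Omega_\de$ to \eqref{sawest} is at most
$$
C\sum_JMd_J\int_0^{d_J}(xd_J)^{-1/2}dx\le CM .
$$
The last assertion follows from \eqref{sawest} with $\de=0$, since $m_w(E')\le Cy/(y+d_0(w))$ and $\int_{E'}\cI\,dm=\int_\DD|\nabla u(w)|\,m_w(E')\,dA(w)$.
\end{proof}

We can now prove the main result. On $\partial K$, ``almost every'' refers to length.

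\begin{theorem}\label{main}
Let $K\subset\CC$ be a convex body, and let $\Sigma$ be a Borel set of its extreme points. The following are equivalent:
\begin{itemize}
\item[(i)] there is an operator $T$ on a separable Hilbert space such that $W(T)\subset K$ and $W(T)$ contains almost every point of $\Sigma$;
\item[(ii)] at almost every $z(s)\in\Sigma$, $0<\varrho(s)<\infty$ and $\int_0^1\beta(s,\de)\de^{-1}d\de<\infty$;
\item[(iii)] at almost every $z(s)\in\Sigma$, $0<\varrho(s)<\infty$ and $\cI(s)<\infty$.
\end{itemize}
Moreover, let $G$ be a convex $F_\sigma$ set with closure $K$. If the condition in {\rm(iii)} holds at all but countably many extreme points of $K$ lying in $G$, then $G=W(T)$ for an operator $T$ on a separable Hilbert space.
\end{theorem}

\begin{proof}
\emph{Step 1: the last assertion, and} (iii)$\Rightarrow$(i).
Let $S$ be the set of regular $s$ with $z(s)\in G$, $0<\varrho(s)<\infty$ and $\cI(s)<\infty$. Regard $\RR\oplus L^2(|V|y\,dA)$ as a real Hilbert space. For $s\in S$ it contains $v_s=(1,\,w\mapsto q_w(s))$, because $\cI(s)<\infty$. Define
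\begin{multline*}
B_r\bigl((\la,f),(\mu,g)\bigr)=u(0)\la\mu\\
+\Re\int_\DD Vy^2\bigl[q_w(r)(\mu f+\la g)+(1+2\bar wq_w(r))fg\bigr]dA .
\end{multline*}
Since $y|q_w(r)|\le2$, these forms are uniformly bounded, and their values are continuous in $r$. By Lemma \ref{formula}, $B_r(v_s,v_t)=R(r,s,t)$ for distinct $r,s,t$. This extends to $t=s\neq r$ by dominated convergence, using $y|q_w(r)q_w(t)|\le C/|r-t|$. By \eqref{ell} and \eqref{R}, $R(r,s,s)\to\varrho(s)>0$ as $r\to s$. Hence $\inf_rB_r(v_s,v_s)>0$.

Apply Lemma \ref{local}, and subdivide its sets further. We obtain countably many sets $E$ covering $S$, each contained in an arc of length $1$ and such that $z(E)$ lies in a compact subset of $G$. On each of them, \eqref{R} gives \eqref{dom} with $a(s)=(1,s)$ and $\theta_r(s)=\sqrt c\,(r-s)$. (If $r\in E$, both sides vanish in the row and column of $r$.) Let $T_E$ be the operator given by Lemma \ref{real}.

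If $r\in\overline E$, then $\cI(r)<\infty$ by Fatou's lemma. By \eqref{radial}, $\rho$ has no atom at $r$. So $F_r$ is a single point, which lies in $\overline{z(E)}\subset G$. Thus $z(E)\subset W(T_E)\subset G$.

The set $G\setminus z(S)$ consists of $\Int K$, countably many points and countably many intervals. So it is contained in the convex hull of a countable subset of $G$. The direct sum of the corresponding diagonal operator and all the $T_E$ has numerical range $G$.

To deduce (i) from (iii), take $G=\Int K\cup\Sigma'$, where $\Sigma'\subset\Sigma$ is a $\sigma$-compact set of full measure on which the condition holds.

\smallskip
\emph{Step 2: the curvature at attained points.}
Let $W(T)\subset K$. Fix an absolute constant $\e\in(0,1/2)$, to be chosen in Step 3. The regular $s$ with $z(s)\in W(T)$ form a countable union of Borel sets $E$, each contained in an arc of length $1$, on which $\|x_s-x_t\|\le\e$. Hence $|\langle x_s,x_t\rangle-1|\le\e$ on $E\times E$. Fix such a set $E$. We show that $0<\varrho<\infty$ $m$-almost everywhere on $E$, and that $\rho$ is absolutely continuous on $E$.

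In this step we denote directions by their arguments. Let $r<s<t<r+\pi/2$ with $s,t\in E$. Moving along the support line from $z(s)$ to $p(s,t)$, we find
$$
\ell_r(p(s,t))=\ell_r(z(s))+\frac{\sin(s-r)}{\sin(t-s)}\,\ell_t(z(s)).
$$
By \eqref{gram} and the Cauchy--Schwarz inequality for $L(r)$, we have $\ell_r(p(s,t))^2\le4\ell_r(z(s))\ell_r(z(t))$. Together with \eqref{ell}, this yields
\begin{equation}\label{two}
\frac{\rho((r,s))}{s-r}\ge\frac{c}{(t-r)^3\rho((r,t))}\Bigl(\int_s^t(t-x)\,d\rho(x)\Bigr)^2 .
\end{equation}
The integral is positive, since $s$ and $t$ are regular. Letting $r\to s$, we see that $\varrho(s)>0$ wherever it exists on $E$, except possibly at the last point of $E$. It exists and is finite $m$-almost everywhere.

Suppose that $Z\subset E$ is compact, $m(Z)=0$ and $\rho(Z)>0$. For closed intervals $B$ centred at a $\rho$-typical point of $Z$, we have $\rho(B\setminus Z)/\rho(B)\to0$ and $\rho(B)/|B|\to\infty$ as $|B|\to0$. The second limit implies that $\rho(3B)\le4\rho(B)$ for arbitrarily small $B$. For such $B$, let $J=[t_0,t_1]$ be the convex hull of $B\cap Z$. Then $\rho(J)\ge\rho(3B)/8$ if $B$ is small, and $|J|>0$ since $\rho$ has no atoms in $E$. By reflection we may assume that $\int_J(t_1-x)\,d\rho\ge|J|\rho(J)/2$.

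The set $(t_0-|J|,t_0)\setminus Z$ lies in $3B$. It consists of intervals $(r,s)$ with $s\in Z$, of total length $|J|$. Apply \eqref{two} to each of them with $t=t_1$, and sum. We get
$$
\rho(3B\setminus Z)\ge c\,\rho(J)^2/\rho(3B)\ge c\,\rho(3B),
$$
a contradiction.

\smallskip
\emph{Step 3:} (i)$\Rightarrow$(iii).
By Step 2, it remains to prove that $\cI<\infty$ $m$-almost everywhere on $E$. By the theorems of Fatou and Egorov, $E$ is, up to a null set, a countable union of compact sets $E'$ with the following property. For some $M$ and some $\tau_0\in(3/4,1)$,
$$
u\le M\ \text{ on }\Omega_0,\qquad m_a(\TT\setminus E)\le\e\ \text{ for }a\in\Omega_0,\ |a|\ge\tau_0 .
$$
Fix such an $E'$. In this step the constants $C$ are absolute.

Put $x_s=0$ for $s\notin E$, and $k(s,t)=\langle x_s,x_t\rangle$. By \eqref{R} and \eqref{gram}, for $s,t\ne r$,
$$
k(s,t)R(r,s,t)=\frac{(1+s\bar t)\langle L(r)x_s,x_t\rangle}{(r-s)\overline{(r-t)}} .
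$$
This is the Gram kernel of a Borel function, bounded away from $r$, and $R\in L^2(m^3)$ by \eqref{osc}. Removing a small arc around $r$ and passing to the limit, we get
\begin{equation}\label{pos}
\iiint k(s,t)R(r,s,t)\varphi(s)\varphi(t)\,dm_a(r)\,dm_a(s)\,dm_a(t)\ge0
\end{equation}
for every bounded real Borel function $\varphi$.

Let $a\in\Omega_0$, $|a|\ge\tau_0$. Take $\varphi(\zeta)=2\Re\bigl(\la\frac{\zeta-a}{1-\bar a\zeta}\bigr)$ with $|\la|=1$. Then $\int f\varphi\,dm_a=\bar\la\alpha f'(a)$ for $f\in H^2$. Put $\gamma=R-u(a)$. By Lemma \ref{formula} and a suitable choice of $\la$,
$$
\iiint\gamma\,\varphi(s)\varphi(t)\,dm_a^3=\tfrac16\Re\bigl(\bar\la^2\alpha^2\Psi(a)\bigr)=-\tfrac16\alpha^2|\Psi(a)| .
$$
In \eqref{pos} write $kR=u(a)k+\gamma+(k-1)\gamma$. We have $\|k-1\|^2_{L^2(m_a^2)}\le3\e$. Also $\|\int\varphi(s)x_s\,dm_a\|\le C\alpha\|\nabla X(a)\|$, where $X$ is the Poisson integral of $s\mapsto x_s$. Therefore
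\begin{equation}\label{key}
\alpha|\Psi(a)|\le CM\alpha\|\nabla X(a)\|^2+C\sqrt\e\,\alpha^{-1}\|R-u(a)\|_{L^2(m_a^3)} .
\end{equation}

We integrate this over $\Omega_\de\cap\{|a|\ge\tau_0\}$, where $\de>0$. Put $N_\de=\int_{\Omega_\de}|V|\,dA<\infty$. Since $V(w)=\int_0^1\Psi(\tau w)\tau\,d\tau$ and $\Omega_\de$ is star-shaped about $0$,
$$
N_\de\le\int_{\Omega_\de}|\Psi(a)|\log\frac1{|a|}\,dA\le C_1+\int_{\Omega_\de\cap\{|a|\ge\tau_0\}}\alpha|\Psi|\,dA,
$$
with $C_1$ independent of $\de$. By the Littlewood--Paley inequality, $\int_\DD\alpha\|\nabla X\|^2dA\le C$.

For the last term in \eqref{key}, let $w=\tau\zeta$ and $a=\tau'\zeta'\in\Omega_\de$. Since $d_\de$ is $1$-Lipschitz, $d_\de(\zeta)\le\alpha+|\zeta-\zeta'|$. Hence $|1-\bar wa|\ge c\,(y+d_\de(w)+\alpha+|\zeta-\zeta'|)$, and so
$$
\int_{\Omega_\de}\frac{dA(a)}{\alpha^{1/2}|1-\bar wa|^2}\le\frac C{(y+d_\de(w))^{1/2}} .
$$
By \eqref{osc} and \eqref{sawest}, the last term contributes at most $C\sqrt\e\,(N_\de+CM)$. Altogether,
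$$
N_\de\le C_1+CM+C\sqrt\e\,N_\de .
$$
Choose $\e$ so that $C\sqrt\e\le1/2$. Then $N_\de$ is bounded as $\de\to0$, and Lemma \ref{saw} shows that $\cI<\infty$ $m$-almost everywhere on $E'$.

\smallskip
\emph{Step 4:} (ii)$\Leftrightarrow$(iii).
On the arc $|\zeta-s|\le\de$, the function $\zeta q_w(\zeta)$ is bounded by $2/y$. If $|s-w|\ge2\de$, it differs there by at most $C\de^3|s-w|^{-4}$ from the combination of $1,\zeta,\bar\zeta$ with the same $2$-jet at $s$. Hence \eqref{hrep} gives
\begin{align*}
\int_0^1\beta(s,\de)\frac{d\de}\de&\le C\int_\DD|V|y^2\Bigl(\frac1{|s-w|^3}+\frac1{y|s-w|^2}\Bigr)dA\\
&\le C\int_\DD\frac{|V|\,y}{|s-w|^2}\,dA .
\end{align*}
So (iii) implies (ii).

Conversely, let $S$ be the set of regular $s$ satisfying the condition in (ii). For every $P\in\cP$,
$$
V(w)=-6\int_\TT(h-P)(\zeta)\,\frac{\bar\zeta^2}{(1-w\bar\zeta)^4}\,dm(\zeta).
$$
Let $w\in\Gamma(s):=\{\tau\zeta:|\zeta-s|\le2(1-\tau)\}$, and let $P$ attain the infimum defining $\beta(s,y)$. When an arc is dilated by $\la\ge1$, the supremum over it of the modulus of an element of $\cP$ grows by a factor of at most $C\la^2$. Comparing best approximations at consecutive scales, we get $|h-P|\le C(2^jy)^2\sum_{i=0}^j\beta(s,2^iy)$ for $|\zeta-s|\le2^jy$. Thus $y|V(w)|\le C\sum_{i\ge0}2^{-i}\beta(s,2^iy)$. Since $\beta(s,\de)\le\de^{-2}\max|h|$, it follows that
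$$
\int_{\Gamma(s)}\frac{|V|}y\,dA\le C\int_0^\infty\beta(s,\de)\frac{d\de}\de<\infty,\qquad s\in S .
$$

Let $E\subset S$ be a Borel set on which this integral is bounded. Up to an $m$-null set, $E$ is a countable union of compact sets $E'$ such that $u$ is bounded on $\Omega_0$ and $E$ fills at least half of every sufficiently small arc centred in $E'$. Then $m\{s\in E:w\in\Gamma(s)\}\ge cy$ for $w\in\Omega_0$ near $\TT$. By Fubini's theorem, $\int_{\Omega_0}|V|\,dA<\infty$. Lemma \ref{saw} gives $\cI<\infty$ $m$-almost everywhere on $S$. Since $\varrho<\infty$ on $S$, the exceptional set is also $\rho$-null.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Every plane convex body with piecewise real-analytic boundary is a numerical range.
\item[(b)] Some strictly convex body with $C^\infty$ boundary is not a numerical range.
\item[(c)] There is a convex body $K$ with $C^2$ boundary and positive curvature such that $W(T)\cap\partial K$ has zero length whenever $W(T)\subset K$.
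\end{itemize}
\end{corollary}

\begin{proof}
(a) Apart from countably many extreme points, $\rho$ has a smooth positive density near $s$. Then $\nabla u$ is bounded near $s$. Since $y|\nabla u|\le Cu$ elsewhere, $\cI(s)<\infty$.

(b) Let the curvature vanish exactly on a nowhere dense set of positive length.

(c) Rudin \cite[Theorem IV]{Ru} constructed a function $f$, analytic in $\DD$ and continuous on $\overline\DD$, with $\int_0^1|f'(\tau s)|\,d\tau=\infty$ for almost all $s$. For large $C$, the function $C+\Re(f(\zeta)-f'(0)\zeta)$ is the radius of curvature of a convex body. By \eqref{radial}, $\cI=\infty$ almost everywhere.
\end{proof}

\section{Convex bodies as joint numerical ranges}

Let $\omega\not\equiv0$ be a concave non-decreasing continuous function on $[0,\infty)$ with $\omega(0)=0$. Extend the support function $h$ of $K\subset\RR^n$ by positive homogeneity. We say that $K$ is of class $C^{2,\omega}_+$ if, on the unit sphere, $D^2h$ has modulus of continuity $O(\omega)$ and $D^2h(s)$ is positive definite on $s^\perp$. Then $s\mapsto z(s)=\nabla h(s)$ is a homeomorphism of the sphere onto $\partial K$.

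For $n\ge3$, two support hyperplanes no longer determine a point $p(s,t)$. The next lemma provides a suitable choice.

\begin{lemma}\label{division}
Let $\psi:\RR^d\to\RR$ have bounded derivatives of all orders, including order zero. Then there are real affine functions $\la_{x,y}=\la_{y,x}$ on $\RR^d$ and a real positive kernel $k$ such that, as kernels in $x,y\in\RR^d$,
$$
\pm\bigl(\psi(r)-\la_{x,y}(r)\bigr)\preceq k(x,y)\,(r-x)\cdot(r-y)\qquad\text{for all }r\in\RR^d .
$$
Moreover $k(x,x)\le C$, where $C$ depends only on $d$ and the bounds for the derivatives of $\psi$.
\end{lemma}

\begin{proof}
Let $Y$ be a Hilbert space valued function on $\RR^d$ with bounded derivatives of all orders. We claim that there are another such function $v$ and uniformly bounded operators $N_{r,j}$ with
\begin{equation}\label{D}
Y(y)-Y(r)=\sum_j(y_j-r_j)N_{r,j}v(y),
\end{equation}
all bounds depending only on those for $Y$.

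We may assume that the space is complex. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put
$$
m_j(x)=(1-\chi(x))\frac{x_j}{|x|^2},\qquad\varphi_{r,j}(y)=\chi(y-r)\int_0^1\partial_jY(r+\tau(y-r))\,d\tau .
$$
Then
$$
Y(y)-Y(r)=\sum_j(y_j-r_j)\bigl[\varphi_{r,j}(y)+m_j(y-r)(Y(y)-Y(r))\bigr].
$$
We have $m_j(x)=\sum_{l\ge0}2^{-l}\mu_j(2^{-l}x)$ with $\mu_j\in C_c^\infty$. Hence the weight $w(\xi)=\sum_j|\hat m_j(\xi)|+\sup_{r,j}\|\hat\varphi_{r,j}(\xi)\|$ is integrable and has finite moments of all orders. Here we normalize so that $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$. Now \eqref{D} holds with $v(y)(\xi)=e^{i\xi\cdot y}(1,Y(y))$ in the vector-valued space $L^2(w)$, and
$$
N_{r,j}(f,g)=\int\bigl[f\hat\varphi_{r,j}+\hat m_je^{-i\xi\cdot r}(g-fY(r))\bigr]d\xi .
$$

From now on regard all spaces as real. Applying the claim first to $\psi$ and then to the resulting function $v$, we get bounded families such that
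\begin{align*}
\psi(y)-\psi(x)&=\sum_i(y_i-x_i)\langle v(y),a_{x,i}\rangle,\\
v(y)-v(r)&=\sum_j(y_j-r_j)N_{r,j}v'(y).
\end{align*}
For $\la^0_{x,y}(r)=\psi(x)+\sum_i(r_i-x_i)\langle v(y),a_{x,i}\rangle$ this gives
$$
\psi(r)-\la^0_{x,y}(r)=\sum_{i,j}(r_i-x_i)(r_j-y_j)\langle N_{r,j}v'(y),a_{x,i}\rangle .
$$
By the Cauchy--Schwarz inequality, we may take $\la_{x,y}=\frac12(\la^0_{x,y}+\la^0_{y,x})$ and $k(x,y)=C\bigl(\langle v'(x),v'(y)\rangle+\sum_i\langle a_{x,i},a_{y,i}\rangle\bigr)$.
\end{proof}

\begin{theorem}\label{tuples}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Suppose that $\int_0^1\omega(\de)\de^{-1}d\de<\infty$. Let $K\subset\RR^n$ be of class $C^{2,\omega}_+$, and let $\Int K\subset G\subset K$. Then $G$ is the joint numerical range of a selfadjoint $n$-tuple on a separable Hilbert space if and only if $G$ is an $F_\sigma$ set. In particular, $K$ is such a range.
\item[(b)] If the integral diverges, then some body of class $C^{2,\omega}_+$ in $\RR^n$ is not such a range.
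\end{itemize}
\end{theorem}

\begin{proof}
(a) Necessity is a standard compactness argument. Let $W(\cT)=G$, and let $(e_j)$ be an orthonormal basis. The set of $s$ for which some $x\in\ker L(s)$ satisfies $\|x\|\le l$ and $\langle x,e_j\rangle=1$ is closed, by weak compactness. The union of these sets over $j,l\ge1$ is $\{s:z(s)\in G\}$.

For sufficiency, we show that every direction has a neighbourhood which is a countable union of sets $E$ satisfying the hypotheses of Lemma \ref{real} with $a=1$. Once this is done, we intersect these sets with countably many compact sets exhausting $\{s:z(s)\in G\}$. The direct sum of the resulting tuples and a diagonal tuple with range $\Int K$ has range $G$.

After a rotation, the given direction is $(0,\dots,0,1)$. We label nearby directions by $x\in\RR^d$, $d=n-1$, and put $f(x)=h(x,1)$. Let $P$ be the second Taylor polynomial of $f$ at $0$. Its quadratic part is $x\cdot Qx$, where $Q\ge c_0I$ for some $c_0>0$.

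Let $\phi(x)=\chi(x/\de)(f-P)(x)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball and $\de$ is small. Then $|\phi|\le C\de^2\omega(\de)$. By concavity of $\omega$, the modulus of continuity of $D^2\phi$ is at most $C\omega$, uniformly in $\de$. Put $\de_j=2^{-j}\de$. Take a smooth compactly supported mollifier with vanishing moments of orders $1$ and $2$. Let $\phi_0$ be the mollification of $\phi$ at scale $\de_0$, and let $\phi_j$ be the difference of the mollifications at scales $\de_j$ and $\de_{j-1}$. Then $\phi=\sum_j\phi_j$, and $\|D^l\phi_j\|_\infty\le C_l\,\omega(\de_j)\de_j^{2-l}$ for all $l\ge0$.

Apply Lemma \ref{division} to the functions $\phi_j(\de_jx)/(\omega(\de_j)\de_j^2)$, rescale and sum. Add the affine function $r\mapsto P(r)-(r-x)\cdot Q(r-y)$. We obtain affine functions $\la_{x,y}=\la_{y,x}$ and a positive kernel $k$ such that, for $|r|\le\de$,
\begin{equation}\label{near}
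\pm\bigl(f(r)-\la_{x,y}(r)-(r-x)\cdot Q(r-y)\bigr)\preceq k(x,y)\,(r-x)\cdot(r-y).
\end{equation}
Here $k(x,x)\le C\sum_j\omega(\de_j)$. We fix $\de$ so small that this is at most $c_0/8$.

Let $|x|,|y|<\de/2$, and define $p(x,y)\in\RR^n$ by $(r,1)\cdot p(x,y)=\la_{x,y}(r)$. By \eqref{near}, $\la_{x,x}$ is tangent to $f$ at $x$, so $p(x,x)=\nabla h(x,1)$. For the directions labelled by $|r|<\de$, inequality \eqref{near} gives \eqref{dom} with $k_1=k/c_0$ and with $\theta_r(x)$ a positive multiple of $r-x$.

The remaining directions $\mathbf r$ form a compact set, on which $\ell_{\mathbf r}(p(x,x))>0$. Choose $d+1$ affinely independent points $r_i$ with $|r_i|<\de$. By \eqref{near}, each kernel $\la_{x,y}(r_i)$ lies between $-k'$ and $k'$ for some positive kernel $k'$. So it is a bounded symmetric form evaluated on the Gram vectors of $k'$. The kernels $\ell_{\mathbf r}(p(x,y))$ are combinations of these $d+1$ kernels and the constant $1$, with bounded coefficients. Lemma \ref{local} therefore splits the ball $|x|<\de/2$ into countably many sets on which \eqref{dom} holds for all such $\mathbf r$, with constant $\theta_{\mathbf r}$. The sum of the two kernels $k_1$ works for all directions.

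(b) First let $n=2$. Let $E\subset\TT$ be the image of the middle thirds Cantor set under $x\mapsto e^{ix}$, and let $\nu$ be its natural measure. Let $Q$ run over the arcs of length $3^{-j}$ in its construction, with midpoints $r_Q=e^{ix_Q}$. Take a smooth $\psi$ supported in $(-1/6,1/6)$ with $\psi(0)=1$, and put
$$
\phi(e^{ix})=\sum_Q\omega(|Q|)\,|Q|^2\,\psi\Bigl(\frac{x-x_Q}{|Q|}\Bigr),\qquad h=1-\e\phi .
$$
The summands have disjoint supports and $\omega$ is concave, so $\phi''$ has modulus of continuity $O(\omega)$. For small $\e$, the function $h$ is the support function of a body $K$ of class $C^{2,\omega}_+$.

Suppose that $K=W(T)$. For $s,t\in E$, the point $p(s,t)$ is the same as for the unit disc. By \eqref{R} and \eqref{gram},
$$
(1+s\bar t)\langle L(r)x_s,x_t\rangle=\bigl[(r-s)\overline{(r-t)}-\e\phi(r)(1+s\bar t)\bigr]\langle x_s,x_t\rangle .
$$
This kernel is positive. Hence, for every bounded Borel $\varphi$,
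$$
\e\phi(r)\Bigl\|\int\varphi(s)x_s\,d\nu\Bigr\|^2\le\Bigl\|\int(r-s)\varphi(s)x_s\,d\nu\Bigr\|^2 .
$$
Take $r=r_Q$ and $\varphi(s)=\chi_Q(s)/(r_Q-s)$, where the Haar function $\chi_Q$ equals $1$ and $-1$ on the two outer thirds of $Q$, and $0$ elsewhere. On $Q\cap E$, the modulus of $\varphi$ is comparable to $1/|Q|$, and its argument varies by at most $|Q|/2$. By the Lebesgue differentiation theorem, for $\nu$-almost every $t$ and all small $Q\ni t$, we get $\|\int\varphi x_s\,d\nu\|\ge c\,\nu(Q)/|Q|$. Therefore
$$
\omega(|Q|)\le C\,\nu(Q)^{-2}\Bigl\|\int\chi_Q(s)x_s\,d\nu\Bigr\|^2 .
$$
By Bessel's inequality, the sum of the right-hand sides over $Q\ni t$ is a $\nu$-integrable function of $t$. So $\sum_j\omega(3^{-j})<\infty$, a contradiction.

For $n>2$, extend $\phi$ to $\RR^2$ by positive homogeneity. For $(x,x')\in\RR^2\times\RR^{n-2}$ put
$$
h(x,x')=|(x,x')|-\e\chi(x'/|x|)\phi(x),
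$$
where $\chi\in C_c^\infty$ equals $1$ near $0$ and the last term is $0$ for $x=0$. For small $\e$ this defines a body of class $C^{2,\omega}_+$. Its projection onto $\RR^2$ is the body above, so it is not a joint numerical range.
\end{proof}

\section{The possible sets of constant diagonals}

Let $\dim H=\infty$. The set $\Dc(T)$ is convex, and lies between the essential numerical range $W_e(T)$ and its interior, see \cite{MT}. So, once again, the question is which boundary points occur. We use the following criterion of P. Fan and C.-K. Fong \cite{FF}, in which infinite traces are allowed.

\begin{theorem}\label{FF}
For a bounded operator $T$ on $H$, we have $0\in\Dc(T)$ if and only if $\tr(\Re\bar sT)_+=\tr(\Re\bar sT)_-$ for all $s\in\TT$.
\end{theorem}

\begin{theorem}\label{diag}
A bounded set $G\subset\CC$ equals $\Dc(T)$ for some bounded operator $T$ on $H$ if and only if $G$ is a $G_\delta$ set and an intersection of open half-planes. The operator can be chosen diagonal.
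\end{theorem}

\begin{proof}
A bounded convex set without interior is empty, a point or an interval, so it has both properties. By Theorem \ref{FF}, all such sets occur. For the empty set take a non-zero positive compact diagonal operator, and for a point a scalar operator. For an interval with endpoints $0$ and $1$, take the eigenvalues $0$ and $1$ with infinite multiplicity. Add the eigenvalues $-1/j$, $j\ge1$, if $0\in G$, and $1+1/j$, $j\ge1$, if $1\in G$.

Now suppose that $K=W_e(T)$ is a convex body, and put $\Theta(s)=\tr(\Re\bar sT-h(s))_+$. For $z\in K$, the trace $\tr(\Re\bar s(T-z))_+$ equals $\Theta(s)$ if $z\in F_s$, and is infinite otherwise. Since $F_s\cap F_{-s}=\emptyset$, Theorem \ref{FF} gives
\begin{equation}\label{dc}
\Dc(T)=K\setminus\bigcup_{\Theta(s)<\infty}F_s .
\end{equation}
This is an intersection of open half-planes. It is a $G_\delta$ set because $\Theta$ is lower semicontinuous.

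Conversely, let $G$ have both properties and non-empty interior. Put $K=\overline G$ and $Z=\{s:F_s\cap G=\emptyset\}$. Every point of $\partial K\setminus G$ has a normal in $Z$. We claim that there are compact sets $Z_1\subset Z_2\subset\dots\subset Z$ whose faces cover $\partial K\setminus G$.

Countably many directions suffice for the corners and for the points on boundary segments. Since $\partial K\setminus G$ is $\sigma$-compact, it remains to show that $s\in Z$ whenever regular directions $s_j$ tend to $s$ and $z(s_j)\to z\notin G$. This is clear if $F_s=\{z\}$. Otherwise we may assume that the $s_j$ approach $s$ from one side, and then $z$ is the endpoint of $F_s$ on that side. It is not a corner, since the $s_j$ would eventually be normals at $z$, and so not regular. Hence $s$ is its only normal, and $s\in Z$.

We now choose eigenvalues $w$ for a diagonal operator $T$. Each contributes $(-\ell_s(w))_+$ to $\Theta(s)$. Start with a dense sequence in $K$, which contributes nothing. Then, for every $j\ge1$, add two further families.

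First, use a Whitney decomposition to cover $\TT\setminus Z_j$ by compact arcs $J'$ contained in open arcs $J\subset\TT\setminus Z_j$ of length less than $1/j$. We can arrange that each point lies in finitely many $J$, and that only finitely many $J$ are longer than any given positive number. Let $w$ be the intersection of the support lines whose normals are the endpoints of $J$. If $w\in K$, then $w$ is a corner and $F_s=\{w\}$ for all $s\in J$. Otherwise $\{s:\ell_s(w)<0\}=J$ and $\dist(w,K)\le C|J|$. In the latter case, add $w$ finitely many times, so that it contributes at least $1$ on $J'$.

Second, enumerate the corners of $K$ lying in $G$, and let $z$ be one of the first $j$ of them. For a normal $s$ at $z$, consider $z+\e s$ with $0<\e<1/j$ and $\e<\ell_r(z)$ for all $r\in Z_j$. By compactness, finitely many such points, suitably repeated, contribute at least $1$ at every normal at $z$. They contribute nothing on $Z_j$. Add these points.

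The eigenvalues accumulate exactly on $K$, so $W_e(T)=K$. If $s\in Z_j$, then only finitely many of them contribute to $\Theta(s)$, and $\Theta(s)<\infty$. If $s$ is a normal at a point of $G$, then all but finitely many stages contribute at least $1$, and $\Theta(s)=\infty$. By \eqref{dc}, $\Dc(T)=G$.
\end{proof}

\section{Final remarks}\label{final}

Theorem \ref{main} does not decide what happens on sets of zero length. The plane bodies in Theorem \ref{tuples}(b) are smooth and positively curved off such a set, so they satisfy (ii) with $\Sigma=\partial K$, but they are not numerical ranges. In the other direction, the condition in (ii) may fail at uncountably many attained points.

\begin{example}
Let $E\subset\TT$ be the middle thirds Cantor set built on the whole circle, and let $K=\{z:\Re\bar sz\le1\text{ for all }s\in E\}$. Then $K$ is the convex hull of $\overline\DD$ and countably many vertices. So it is the numerical range of the direct sum of $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ and a diagonal operator. For each arc $Q$ of the construction, $h=1$ on $Q\cap E$, while $h-1$ is comparable to $|Q|^2$ at the midpoint. Hence $\beta(s,|Q|)\ge c$ for all $s\in Q\cap E$, and the integral in (ii) diverges at every point of $E$.
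\end{example}

For longer tuples there are new obstructions, and Corollary \ref{cor}(a) has no direct analogue.

\begin{example}
Let $K\subset\RR^3$ be the convex hull of the curve $(t,t^2,t^3)$, $0\le t\le1$. Its plane projections are semialgebraic, so they are numerical ranges. Suppose that $K=W(\cT)$, and let the unit vector $x_\tau$ give the point of the curve with parameter $\tau$. Identify affine functions on $\RR^3$ with cubic polynomials in $t$. The polynomials $(t-\tau)^2$ and $t(t-\tau)^2$ are non-negative on $K$ and vanish at that point, so the corresponding operators annihilate $x_\tau$. For $\sigma\ne\tau$, the constant $1$ is a linear combination of the four polynomials belonging to $\sigma$ and $\tau$. Hence $\langle x_\sigma,x_\tau\rangle=0$, which contradicts separability.
\end{example}

We do not know an almost everywhere criterion of the type given in Theorem \ref{main} for $n\ge3$.

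\end{document}
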